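\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Az}{\mathrm{Az}}
\newcommand{\ea}{\mathsf a}
\newcommand{\eb}{\mathsf b}
\newcommand{\ec}{\mathsf c}
\newcommand{\ed}{\mathsf d}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{The Aztec diamond at zero temperature:\\ arbitrary weights and joint limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

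\begin{document}
\maketitle

\begin{abstract}
We determine the zero-temperature limit of the height function of the Aztec diamond for all doubly periodic edge weights. Berggren and Borodin treated weights with a smooth tropical curve, sending first the size~$n$ and then the inverse temperature~$\beta$ to infinity. We remove both restrictions. For all~$n$ and all~$\beta\in[1,\infty]$, the scaled height function lies within~$O(\beta^{-1}+n^{-1/2})$ of an explicit shape with high probability, and the term~$\beta^{-1}$ is sharp.

The shape is found by solving Kirchhoff's problem on the edges of the tropical subdivision of the Newton polygon, and then a Dirichlet problem in each face. It is piecewise linear if and only if the solution of Kirchhoff's problem is affine on every face. Each face where this fails produces one rough region.
\end{abstract}

\tableofcontents

\section{Introduction}

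\subsection{Preface}
A large Aztec diamond with doubly periodic edge weights has a limit shape. Its existence follows from the variational principle~\cite{CKP01,KOS06,Kuc17}. Berggren and Borodin~\cite{BB23} computed it in terms of the spectral curve, and other derivations under weaker assumptions appear in~\cite{BdT24,BoBo24}.

In~\cite{BB24}, Berggren and Borodin raised the weights to a power~$\beta$ and let~$\beta\to\infty$. Assuming that the tropical curve of the model is smooth, they proved that the limit shape converges to a piecewise linear function determined by a Kirchhoff problem. They asked what happens when the curve is not smooth, and they set aside the double limit in which~$\beta$ and the size grow together. Non-smooth curves reappear in the appendix of Berggren--Borodin--George~\cite{BBG26}, where certain astroidal domains are realized as pieces of a tropical limit of the Aztec diamond.

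We answer the first question, and we settle the double limit at the level of the height function. The variational principle does not control the double limit. For a diamond of size~$n$, its boundary errors are of order~$\beta n$, whereas a rough region that survives at zero temperature is shaped by an entropy of order~$n^2$. We use instead an exact identity, which is equally effective at all temperatures.

\subsection{The model and the limiting height function}
Let~$\nu$ be a positive function on the edges of the square lattice, with horizontal period~$\ell$ and vertical period~$k$. The energy of a dimer cover~$\mathcal D$ is~$\mathcal E(\mathcal D)=\sum_{e\in\mathcal D}\log\nu(e)$. Let~$\PP_{\Az,\beta}$ be the measure proportional to~$\e^{\beta\mathcal E(\mathcal D)}$ on covers of the Aztec diamond of size~$n$, and let~$\PP_{\Az,\infty}$ be the uniform measure on the covers of maximal energy. As in~\cite{BB24}, the size~$n$ is always divisible by~$k\ell$.

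We place the faces of the diamond at the integer points of~$[0,n]^2$ and at the centers of its unit squares. The height function~$H$ is normalized to equal~$ij/n$ at a boundary face~$(i,j)$, see Section~\ref{sec:height}. The scaled position of a face~$X=(X_1,X_2)$ and the Newton polygon are
\[
\xi_X=\Big(\frac{X_1}{\ell n},\frac{X_2}{kn}\Big)\in D_\Az=\Big[0,\frac1\ell\Big]\times\Big[0,\frac1k\Big],
\qquad N(P)=[0,\ell]\times[0,k].
\]
These conventions differ from those of~\cite{BB24} by affine changes of variables. We write~$\bar h_\beta$ for the limit shape at a fixed~$\beta<\infty$, and~$\mathcal N=N(P)\cap\ZZ^2$.

Our shapes are described by continuous functions~$f$ on~$N(P)$ with
\begin{equation}\label{eq:bc}
f(\rho)=\frac{\rho_1\rho_2}{k\ell},\qquad \rho\in\partial N(P).
\end{equation}
The \emph{minimax transform} of such a function is
\begin{equation}\label{eq:L}
\mathcal Lf(\xi)=\inf_\gamma\,\max_{\rho\in\gamma}\,\big(\rho\cdot\xi-f(\rho)\big),\qquad \xi\in D_\Az,
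\end{equation}
where~$\gamma$ runs over the paths in~$N(P)$ from~$(0,0)$ to~$(\ell,k)$. In Definition~\ref{def:ft} below we attach an explicit function~$f_t^*$ to every~$\nu$. The \emph{tropical limit shape} is~$\bar h_t=\mathcal Lf_t^*$.

\begin{theorem}\label{thm:main}
For every~$\nu$ there are~$C,c>0$ such that, for all~$n$, all~$\beta\in[1,\infty]$ and all~$r\ge0$,
\[
\PP_{\Az,\beta}\left[\max_X\Big|\frac{H(X)}{n}-\bar h_t(\xi_X)\Big|>\frac C\beta+\frac C{\sqrt n}+r\right]\le 2\e^{-cnr^2}.
\]
In particular,~$\|\bar h_\beta-\bar h_t\|_\infty\le C/\beta$. There are weights for which~$\liminf_{\beta\to\infty}\beta\|\bar h_\beta-\bar h_t\|_\infty>0$.
\end{theorem}

Thus~$H/n$ converges to~$\bar h_t$ however~$n$ and~$\beta$ tend to infinity, and~$\bar h_t$ is also the limit shape of the ground states. We do not expect the term~$n^{-1/2}$ to be optimal. The true order is presumably~$n^{-1}\log n$, which we have not proved. We also make no claim about local statistics in the double limit.

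\subsection{Kirchhoff's problem and a criterion for crystallization}\label{sec:intro-kirchhoff}
Let~$G_1$ be the quotient of the lattice by its periods. For~$\mu\in\mathcal N$, let~$\mathcal E^*(\mu)$ be the maximal energy of a cover of~$G_1$ with slope~$\mu$. Let~$\sigma_t$ be the largest convex function on~$N(P)$ with~$\sigma_t\le-\mathcal E^*$ on~$\mathcal N$. Its domains of linearity are the \emph{faces} of a subdivision of~$N(P)$. Its gradient~$\mathrm v_\Delta$ on a face~$\Delta$ is a vertex of the tropical curve. An interior edge~$e^*$ between faces~$\Delta$ and~$\Delta'$ is dual to the segment~$e=[\mathrm v_\Delta,\mathrm v_{\Delta'}]$, and~$|e|$,~$|e^*|$ denote Euclidean lengths.

The characteristic polynomial of the weights~$\nu^\beta$ is
\[
P_\beta(z,w)=\sum_{\mathcal D}\pm\,\e^{\beta\mathcal E(\mathcal D)}z^{\mu_1(\mathcal D)}w^{\mu_2(\mathcal D)},
\]
where~$\mathcal D$ runs over the covers of~$G_1$ and the sign depends only on the slope~$\mu(\mathcal D)$. The \emph{face polynomial}~$P_\Delta$ is the same sum with~$\beta=0$, restricted to the covers with~$\mu(\mathcal D)\in\Delta$ and~$\mathcal E(\mathcal D)=-\sigma_t(\mu(\mathcal D))$.

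For each such polynomial~$P$, one half of the curve~$P=0$ is naturally identified with the Newton polygon of~$P$. We call a function on this polygon \emph{$P$-harmonic} if, on the curve, it is harmonic and has a single-valued conjugate. Details are given in Section~\ref{sec:harmonic}.

\begin{definition}\label{def:ft}
At the boundary vertices of the subdivision,~$f_t^*$ is given by~\eqref{eq:bc}. At the interior vertices~$\mu$ it is determined by
\begin{equation}\label{eq:kirchhoff}
\sum_{e^*=[\mu,\mu']}\frac{|e|}{|e^*|}\big(f_t^*(\mu')-f_t^*(\mu)\big)=0.
\end{equation}
It is extended linearly along the edges, and then to each face~$\Delta$ as a~$P_\Delta$-harmonic function. A face is \emph{flat} if the values of~$f_t^*$ at its vertices are those of an affine function.
\end{definition}

Flatness is decided by linear algebra from the numbers~$\mathcal E^*(\mu)$. For a polygon~$\Delta$, put~$\Delta^\bullet=\Delta^\circ\setminus\ZZ^2$.

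\begin{theorem}\label{thm:crystal}
If a face~$\Delta$ is not flat, then~$\nabla f_t^*$ is a diffeomorphism from~$\Delta^\bullet$ onto an open set~$\Omega_\Delta\subset D_\Az$, and its inverse is~$\nabla\bar h_t$. At every~$\xi\in D_\Az$ outside these disjoint sets,~$\bar h_t(\xi)=\mu\cdot\xi-f_t^*(\mu)$ for some~$\mu\in\mathcal N$. Consequently,~$\bar h_t$ is piecewise linear if and only if all faces are flat.
\end{theorem}

Every triangle is flat, whatever its area. For a smooth tropical curve all faces are triangles, and~\eqref{eq:kirchhoff} is the Kirchhoff problem of~\cite{BB24}. At the other extreme, uniform weights give a single face, and~$\Omega_\Delta$ is the inside of the arctic circle.

The probabilistic input to Theorem~\ref{thm:main} is an estimate whose constants do not depend on the weights.

\begin{theorem}\label{thm:uniform}
Take any positive periodic weights with characteristic polynomial~$P$, and let~$f^*$ be the~$P$-harmonic function satisfying~\eqref{eq:bc}. For all~$n$ and all~$r\ge0$,
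\[
\PP\left[\max_X\Big|\frac{H(X)}{n}-\mathcal Lf^*(\xi_X)\Big|>\frac C{\sqrt n}+r\right]\le 2\e^{-cnr^2},
\]
where~$C,c>0$ depend only on~$k$ and~$\ell$.
\end{theorem}

Several ideas below come from earlier work. That the intercept of the tangent plane to a limit shape is harmonic is due to Kenyon--Prause~\cite{KPr22}. For the Aztec diamond, Chhita--Toninelli~\cite{CT21} identified this intercept with the speed of domino shuffling and proved that it is saddle-shaped; see also~\cite{BT18}. Limits of normalized differentials are governed by a Kirchhoff problem, followed by a problem on each component of the limiting curve, as shown by Grushevsky--Krichever--Norton~\cite{GKN19}; see Lang~\cite{Lan20} for the tropical setting. We give a direct quantitative argument on the Newton polygon. Lemma~\ref{lem:pass} rests on the invariance of double-dimer connections under urban renewal, cf.~\cite{KPe16}. Minimax formulas are familiar from non-convex Hamilton--Jacobi equations~\cite{BO91}.

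\subsection*{Outline of the paper}
Section~\ref{sec:background} collects definitions and known results. In Section~\ref{sec:tropical} we compare the harmonic functions at positive temperature with~$f_t^*$ and prove Theorem~\ref{thm:crystal}. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}, and Theorem~\ref{thm:main} in Section~\ref{sec:final}.

\section{Background}\label{sec:background}

\subsection{Height functions and domino shuffling}\label{sec:height}
For each~$m\in\ZZ$ take a copy of~$\ZZ^2$, called \emph{level~$m$}. Consider the unit square of level~$m$ with corners~$\mathrm{SW}=(i-1,j-1)$, $\mathrm{SE}=(i,j-1)$, $\mathrm{NW}=(i-1,j)$ and~$\mathrm{NE}=(i,j)$. We call it a \emph{plaquette}. Its \emph{upper center} is the site~$(i,j)$ of level~$m+1$, and its \emph{lower center} is the site~$(i-1,j-1)$ of level~$m-1$.

Let~$G^{(m)}$ be the square lattice whose vertices are the midpoints of the sides of these plaquettes. Its faces are the sites of levels~$m$ and~$m+1$. A \emph{height function} on~$G^{(m)}$ is an integer-valued function on the faces for which all the numbers
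\begin{equation}\label{eq:edges}
\begin{aligned}
\ea&=H_{m+1}(i,j)-H_m(i-1,j),& \eb&=H_{m+1}(i,j)-H_m(i,j-1),\\
\ec&=H_m(i,j)-H_{m+1}(i,j),& \ed&=H_m(i-1,j-1)+1-H_{m+1}(i,j)
\end{aligned}
\end{equation}
are nonnegative. Each number belongs to the edge separating the two faces involved, and we call the letter the \emph{type} of that edge. The four numbers around a vertex add up to~$1$, so they are the indicators of a dimer cover.

The \emph{slope} of a periodic cover is its height change over one horizontal and one vertical period. The Aztec diamond of size~$m$ is the part of~$G^{(m)}$ in~$[0,m]^2$. Its covers correspond to the height functions with~$H_m(i,j)=ij/m$ on the boundary of this square. For~$m=0$ we set~$H_0(0,0)=0$.

We recall domino shuffling~\cite{EKLP92,Pro03} in these terms. The table lists the possible corner heights of a plaquette, relative to the height at~$\mathrm{SW}$. It also gives the possible heights at each center and the types of the dimers around that center.
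\[
\begin{array}{c|cccccc}
(\mathrm{SE},\mathrm{NW},\mathrm{NE})&(0,0,0)&(1,1,2)&(1,0,1)&(0,1,1)&(0,0,1)&(1,1,1)\\\hline
\text{upper}&0:\ed&1:\ec&1:\ea&1:\eb&0:\ec\ed\ \text{ or }\ 1:\ea\eb&1:\text{none}\\
\text{lower}&0:\ed&1:\ec&0:\ea&0:\eb&0:\text{none}&0:\ea\eb\ \text{ or }\ 1:\ec\ed
\end{array}
\]
Let~$\nu_\ea,\nu_\eb,\nu_\ec,\nu_\ed$ be the weights around the upper center, and put~$W=\nu_\ea\nu_\eb+\nu_\ec\nu_\ed$. Give the edges of the same types around the lower center the weights~$\nu_\ea/W,\dots,\nu_\ed/W$. Starting from the weights on~$G^{(n)}$, this defines periodic weights on every~$G^{(m)}$ with~$m\le n$.

In each column of the table, the total lower weight is~$1/W$ times the total upper weight. Hence the heights at level~$m$ have the same law in the diamonds of sizes~$m$ and~$m-1$, once the smaller diamond is completed by the boundary values at level~$m$. Given these heights, the centers are independent. At either center, the choice~$\ea\eb$ has probability~$\nu_\ea\nu_\eb/W$.

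\subsection{The spectral curve}\label{sec:curve}
By a \emph{Harnack polynomial} we mean the characteristic polynomial~$P=\sum p_\mu z^{\mu_1}w^{\mu_2}$ of nonnegative periodic weights, whose Newton polygon~$\Delta$ has positive area. The following facts are from~\cite[Sections 3 and 5]{KOS06} and~\cite{KO06,MR01}.

The Ronkin function~$R(x)$ is the mean of~$\log|P|$ over the torus~$|z|=\e^{x_1}$,~$|w|=\e^{x_2}$. It is a free energy, so it is nondecreasing in each edge weight. It differs from~$\max_\mu(\log|p_\mu|+\mu\cdot x)$ by at most a constant depending on~$\Delta$. Its Legendre transform is the surface tension~$\sigma$, which is convex and continuous on~$\Delta$. On~$\Delta^\bullet$ it is real analytic, and~$\det D^2\sigma=\pi^2$.

Let~$\mathcal R$ be the normalization of the compactified curve~$P=0$. Its real locus cuts it into two halves. One half~$\mathcal R^+$ is a planar domain bounded by ovals~$A_0,\dots,A_g$. The points at infinity, called \emph{angles}, lie on~$A_0$. The map~$\varrho=\nabla R(\log|z|,\log|w|)$ has components~$\pm\pi^{-1}\arg w$ and~$\pm\pi^{-1}\arg z$, and it acts as follows.
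\begin{itemize}
\item It sends~$A_1,\dots,A_g$, and the points of~$\mathcal R^+$ above nodes, to the interior lattice points of~$\Delta$.
\item It is a diffeomorphism from the rest of~$\mathcal R^+$ onto~$\Delta^\bullet$.
\item It sends each arc of~$A_0$ between consecutive angles to a boundary lattice point. At an angle it jumps along a side, and these jumps go once around~$\partial\Delta$.
\end{itemize}
Since~$\nabla\sigma\circ\varrho=(\log|z|,\log|w|)$, the Cauchy--Riemann equations show that the Dirichlet form of~$\mathcal R^+$ is~$\pi^{-1}Q_\sigma$, where
\[
Q_\sigma(f,\phi)=\int_\Delta\langle\cof (D^2\sigma)\nabla f,\nabla\phi\rangle
\]
and~$\cof$ is the cofactor matrix.

We will use that a convex function which is~$L$-Lipschitz near a convex set~$U$ satisfies~$\int_U|D^2\sigma|\le L\,|\partial U|$. In particular, its Hessian has no point masses, so our~$D^2\sigma$ is locally integrable in~$\Delta^\circ$.

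\subsection{Harmonic functions on the Newton polygon}\label{sec:harmonic}
A continuous function~$f$ on~$\Delta$ is \emph{$P$-harmonic} if~$f\circ\varrho$ is harmonic on~$\mathcal R^+$ and has no flux through any of~$A_1,\dots,A_g$. Affine functions are~$P$-harmonic, because~$\log|z|$ and~$\log|w|$ are single-valued. We say that a continuous function~$f$ on a convex polygon is a \emph{saddle function} if, for every affine~$a$, each connected component of~$\{f>a\}$ and of~$\{f<a\}$ meets the boundary. This property passes to uniform limits.

\begin{lemma}\label{lem:sectors}
Let~$f$ be a saddle function. Suppose that near an interior point~$\rho_0$ it is a nonconstant harmonic function of some local coordinate, and that its differential vanishes to order~$s\ge1$ at~$\rho_0$. Then the~$s+1$ sectors of~$\{f>f(\rho_0)\}$ at~$\rho_0$ lie in distinct components of this set. The same holds for~$\{f<f(\rho_0)\}$.
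\end{lemma}
\begin{proof}
A path joining two sectors within~$\{f>f(\rho_0)\}$ closes up through~$\rho_0$ to a loop. This loop encloses a sector of~$\{f<f(\rho_0)\}$, whose component then cannot reach the boundary.
\end{proof}

\begin{lemma}\label{lem:harmonic}
Let~$b$ be continuous on~$\partial\Delta$ and affine on each side. There is a unique~$P$-harmonic function~$f$ with boundary values~$b$. It is a saddle function, and it is Lipschitz with a constant depending only on~$\Delta$ and~$b$. Moreover,~$Q_\sigma(f,\phi)=0$ for every Lipschitz~$\phi$ with compact support in~$\Delta^\circ$.
\end{lemma}
\begin{proof}
On each arc of~$A_0$ prescribe the value~$b\circ\varrho$. On~$A_1,\dots,A_g$ prescribe constants for which the bounded solution of the Dirichlet problem has no fluxes. Such constants exist and are unique, since the flux matrix of the harmonic measures is their Gram matrix for the Dirichlet form.

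To check continuity at~$\rho_0\in\partial\Delta$, take an affine~$a$ that equals~$b$ on the one or two sides through~$\rho_0$. Then~$(f-a)\circ\varrho$ is bounded and vanishes on the arcs belonging to these sides. It therefore tends to zero at the angles between these arcs as well.

If~$a$ is affine and~$f-a$ is nonconstant, then~$f-a$ has no local extremum in~$\Delta^\circ$. On~$\mathcal R^+$ this is the maximum principle, and on an inner oval Hopf's lemma would give a nonzero flux. So~$f$ is a saddle function.

The Lipschitz bound follows by a classical argument of Rad\'o. Suppose that~$\nabla f(\rho_0)=x$ with~$\rho_0\in\Delta^\bullet$. If~$|x|$ is large in terms of~$\Delta$ and~$b$, the slope of~$b-x\cdot\rho$ along a side has the same sign as that of~$-x\cdot\rho$, except on at most two parallel sides almost orthogonal to~$x$. So~$b-x\cdot\rho$ is nonconstant, and its superlevel sets in~$\partial\Delta$ are connected. This contradicts Lemma~\ref{lem:sectors}.

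If~$\phi$ is constant near each lattice point, then~$Q_\sigma(f,\phi)=0$ by Green's formula and the flux conditions. The general case follows by approximation, since~$D^2\sigma$ is locally integrable.
\end{proof}

\subsection{Gibbs measures and Fock's weights}\label{sec:gibbs}
For positive weights and~$\rho\in N(P)^\bullet$, there is a unique ergodic Gibbs measure~$\PP^\rho_m$ on~$G^{(m)}$ with mean slope~$\rho$~\cite{She05}. The union of two independent samples almost surely contains no infinite path~\cite[Theorem 4.8]{KOS06}. By this uniqueness and the table above,~$\PP^\rho_m$ and~$\PP^\rho_{m-1}$ give the same law to the height differences at level~$m$; see also~\cite[Section 2.2.1]{CT21}. Hence there is a function~$\mathfrak h_\rho(i,j,m)$, unique up to a constant, whose differences on levels~$m$ and~$m+1$ are the mean height differences under~$\PP^\rho_m$.

Call the weights \emph{generic} if the spectral curve is smooth, so that~$g=(k-1)(\ell-1)$, and has~$2(k+\ell)$ distinct angles. Such weights are dense~\cite{KO06}. Let~$\omega_1,\dots,\omega_g$ be the holomorphic differentials with~$\oint_{A_i}\omega_j=\delta_{ij}$. Their period matrix is~$\mathrm iB$ with~$B$ real and positive definite, and we denote the corresponding theta function by~$\theta$.

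We use three results of Fock~\cite{Foc15} and Boutillier--Cimasoni--de Tili\`ere~\cite[Remark 50, Sections 4 and 5.2]{BCT23}, for generic weights.
\begin{enumerate}
\item[(F1)] The weights are gauge equivalent to Fock's weights on~$\mathcal R$. These attach to each face~$X$ a vector~$t_X\in\RR^g/\ZZ^g$, equal to a fixed vector plus the discrete Abel map of~$X$.
\item[(F2)] The local moves that make up a shuffling step preserve Fock's form of the weights, the curve, and the vectors~$t_X$ of the faces that remain. So~$t_X$ is defined on all levels.
\item[(F3)] Let~$p\in\mathcal R^+$, and let~$e$ be an edge, directed from white to black, with faces~$X$ on its left and~$Y$ on its right. Under the Gibbs measure of slope~$\varrho(p)$, the probability of~$e$ is
\[
\frac1\pi\im\int^p\Big(\omega_e\pm\sum_{j=1}^g\big(\partial_j\log\theta(t_Y)-\partial_j\log\theta(t_X)\big)\,\omega_j\Big).
\]
The integral starts on~$A_0$. The differential~$\omega_e$ has simple poles with residues~$1$ and~$-1$ at the two angles attached to~$e$, no other poles, and zero periods along~$A_1,\dots,A_g$. The sign depends only on orientation conventions.
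\end{enumerate}

\section{The tropical limit shape}\label{sec:tropical}
Let~$\sigma_\beta$ be the surface tension of~$P_\beta$, and let~$f_\beta^*$ be the~$P_\beta$-harmonic function satisfying~\eqref{eq:bc}. By Lemma~\ref{lem:harmonic}, the functions~$f_\beta^*$ are uniformly Lipschitz. The goal of the first two subsections is the following estimate. Throughout this section~$\beta\ge1$, and constants may depend on~$\nu$.

\begin{proposition}\label{prop:limit}
We have~$\|f_\beta^*-f_t^*\|_\infty\le C/\beta$.
\end{proposition}

Put~$P_t(x)=\max_\mu(\mu\cdot x+\mathcal E^*(\mu))$ and~$\delta_\beta=\sigma_\beta-\beta\sigma_t$. The Ronkin function of~$P_\beta$ is within a constant of~$\beta P_t(x/\beta)$, so~$\|\delta_\beta\|_\infty\le C$. Also,~$\delta_\beta$ is convex on each face. Together these give
\begin{equation}\label{eq:var}
\text{the total variation of~$\delta_\beta$ along any segment in~$N(P)$ is at most~$C$.}
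\end{equation}

For a face~$\Delta$ with~$\mathrm v=\mathrm v_\Delta$, set
\begin{equation}\label{eq:recenter}
\tilde P_\beta(z,w)=\e^{-\beta P_t(\mathrm v)}P_\beta(\e^{\beta\mathrm v_1}z,\e^{\beta\mathrm v_2}w)=P_\Delta(z,w)+O(\e^{-c\beta}),
\end{equation}
where the error bound is coefficientwise. By linear programming duality for bipartite matchings,~$\tilde P_\beta$ is the characteristic polynomial of weights~$\e^{-\beta\kappa(e)}$ with~$\kappa\ge0$. So~$P_\Delta$ is the characteristic polynomial of the weights~$\mathbf 1_{\kappa(e)=0}$. It is therefore a Harnack polynomial, and Definition~\ref{def:ft} makes sense. We denote its surface tension by~$\sigma_\Delta$. The surface tension of~$\tilde P_\beta$ equals~$\delta_\beta$ on~$\Delta$, and~$f_\beta^*$ is~$\tilde P_\beta$-harmonic.

\subsection{The edges of the subdivision}
Let~$S$ be the union of the edges of the subdivision. With~$\partial_\tau$ denoting the derivative along a segment, define
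\[
Q_t(f,\phi)=\sum_{e^*\text{ interior}}|e|\int_{e^*}\partial_\tau f\,\partial_\tau\phi .
\]
By~\eqref{eq:kirchhoff},~$Q_t(f_t^*,\phi)=0$ whenever~$\phi$ vanishes on~$\partial N(P)$.

\begin{lemma}\label{lem:edges}
We have~$|f_\beta^*-f_t^*|\le C/\beta$ on~$S$.
\end{lemma}
\begin{proof}
For a smooth~$\phi$ with compact support in~$N(P)^\circ$, put
\[
I_\phi(s,f)=\int\langle\cof(D^2\phi)\nabla s,\nabla f\rangle.
\]
The cofactor matrix of a Hessian is divergence free. Hence, if~$s$ is convex or piecewise affine and~$f$ is continuous with integrable gradient, then
\begin{equation}\label{eq:parts}
I_\phi(s,f)=-\int f\,\cof(D^2\phi):D^2s,
\end{equation}
where the colon denotes the trace pairing. The right side is symmetric in~$\phi$ and~$s$. Therefore~$I_\phi(\sigma_\beta,f_\beta^*)=Q_{\sigma_\beta}(f_\beta^*,\phi)=0$.

The normal derivative of~$\sigma_t$ jumps by~$|e|$ across~$e^*$. So, for Lipschitz~$f$,
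\begin{equation}\label{eq:Qt}
I_\phi(\sigma_t,f)=-\sum_{e^*}|e|\int_{e^*}f\,\partial_\tau^2\phi=Q_t(f,\phi).
\end{equation}
The vertex terms in this integration by parts cancel, because the segments~$e$ dual to the edges at an interior vertex form a closed polygon. We obtain
\begin{equation}\label{eq:key}
\beta\,Q_t(f_\beta^*-f_t^*,\phi)=-I_\phi(\delta_\beta,f_\beta^*).
\end{equation}

Now let~$\phi_0$ be piecewise affine with compact support in~$N(P)^\circ$. Let~$\kappa_\gamma$ be the jump of its normal derivative across a crease~$\gamma$. If~$\phi$ is a mollification of~$\phi_0$, then~$I_\phi(\delta_\beta,f_\beta^*)$ is an average, over small vectors~$y$, of
\[
\sum_\gamma\kappa_\gamma\int_{\gamma+y}\partial_\tau\delta_\beta\,\partial_\tau f_\beta^*.
\]
By~\eqref{eq:var}, this is at most~$C\sum|\kappa_\gamma|$ in absolute value. Removing the mollification in~\eqref{eq:key} gives
\begin{equation}\label{eq:dual}
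|Q_t(f_\beta^*-f_t^*,\phi_0)|\le\frac C\beta\sum_\gamma|\kappa_\gamma|.
\end{equation}

Fix~$\rho_0\in S\setminus\partial N(P)$. View~$S$ as an electrical network, grounded on~$\partial N(P)$, in which~$e^*$ has resistance~$1/|e|$ per unit length. Let~$\Gamma\ge0$ be the potential of a unit current entering at~$\rho_0$. Then~$Q_t(\psi,\Gamma)=\psi(\rho_0)$ for every Lipschitz~$\psi$ vanishing on~$\partial N(P)$, and~$|\partial_\tau\Gamma|\le1/|e|$ on~$e^*$.

Extend~$\Gamma$ to each face by giving it the value~$0$ at the barycenter and interpolating linearly along rays. The gradient and the number of creases of~$(\Gamma-\eps)_+$ are bounded uniformly in~$\rho_0$ and~$\eps>0$. Apply~\eqref{eq:dual} to this function and let~$\eps\to0$.
\end{proof}

\subsection{The faces of the subdivision}
For a polygon~$\Delta$, let~$\Delta_r$ be the set of its points at distance at least~$r$ from~$\partial\Delta$.

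\begin{lemma}\label{lem:stability}
Fix~$L>0$ and a Harnack polynomial~$P'$ with Newton polygon~$\Delta$ and surface tension~$\sigma'$. There are~$C,q>0$ with the following property. Let~$P$ be a Harnack polynomial whose Newton polygon contains~$\Delta$, and suppose that its surface tension satisfies~$|\sigma-\sigma'|\le\eta\le1$ on~$\Delta_r$. If~$f$ is~$P$-harmonic,~$f'$ is~$P'$-harmonic, and both are~$L$-Lipschitz, then
\[
\sup_\Delta|f-f'|\le\sup_{\partial\Delta}|f-f'|+C\big(r+r^{-q}\eta^{1/8}\big).
\]
\end{lemma}
\begin{proof}
We may assume that~$r$ is small. The exponent~$q$ may grow from line to line. Put~$A=D^2\sigma$ and~$A'=D^2\sigma'$. Both surface tensions are~$C/r$-Lipschitz on~$\Delta_{2r}$, and~$C$-Lipschitz near the interior lattice points. So the integral of~$|A|+|A'|$ is at most~$C/r$ over~$\Delta_{3r}$. It is at most~$Cr^5$ over the discs of radius~$2r^5$ about the interior lattice points. Let~$K$ be~$\Delta_{4r}$ with these discs removed.

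\emph{Step 1: the Hessians are close.} The matrix~$A'$ is a semialgebraic function of the point~$(z,w)$ on the curve~$P'=0$, and~$\varrho$ is a bounded branch of a pair of arguments. Hence~$A'$ is a continuous, globally subanalytic function on~$\Delta^\bullet$. By \L ojasiewicz's inequality~\cite{vdDM96},~$|A'(\rho)|\le C\dist(\rho,\partial\Delta\cup\ZZ^2)^{-q}$. Thus~$|A'|\le Cr^{-q}$ on~$K$.

Let~$\lambda\ge1$ be the larger eigenvalue of~$(A')^{-1}A$, and put~$\Lambda=(\lambda-1)^2/\lambda$. Since~$\det A=\det A'=\pi^2$,
\[
\det(A-A')=-\pi^2\Lambda,\qquad |A-A'|\le(\lambda-1)|A'|\le(\Lambda+\sqrt\Lambda)|A'|.
\]
Take a smooth~$\chi\ge0$ that equals~$1$ on~$K$, is supported in~$\Delta_{3r}\setminus\ZZ^2$, and has~$|D^2\chi|\le Cr^{-10}$. Two integrations by parts give
\[
2\pi^2\int\chi\Lambda=-\int(\sigma-\sigma')\cof(A-A'):D^2\chi\le C\eta r^{-11}.
\]
It follows that
\begin{equation}\label{eq:L1}
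\int_{\Delta_{4r}}|A-A'|\le C\big(r^{-q}\eta^{1/2}+r^5\big).
\end{equation}

\emph{Step 2: the energy estimate.} The function~$\phi=(f-f'-\sup_{\partial\Delta}|f-f'|-8Lr)_+$ is supported in~$\Delta_{4r}$. By Lemma~\ref{lem:harmonic},
\[
Q_{\sigma'}(\phi,\phi)=Q_{\sigma'}(f-f',\phi)=Q_{\sigma'}(f,\phi)-Q_\sigma(f,\phi)\le C\int_{\Delta_{4r}}|A-A'|.
\]
The smaller eigenvalue of~$\cof A'$ is~$\pi^2/|A'|$. By Cauchy--Schwarz,~$(\int|\nabla\phi|)^2\le Cr^{-1}Q_{\sigma'}(\phi,\phi)$. As~$\phi$ is Lipschitz with compact support,~$\int|\nabla\phi|\ge c(\max\phi)^2$. Together with~\eqref{eq:L1}, this gives
\[
(\max\phi)^4\le C(r^{-q}\eta^{1/2}+r^4).
\]
The same argument applies to~$f'-f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix a face~$\Delta$. Let~$\tilde R_\beta$ and~$R_\Delta$ be the Ronkin functions of~$\tilde P_\beta$ and~$P_\Delta$. For polynomials~$U$ with exponents in~$\mathcal N$, there is~$\gamma\in(0,1]$ such that the mean of~$|U|^{-\gamma}$ on the unit torus is at most~$C\|U\|^{-\gamma}$. Also,
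\[
\big|\log|U|-\log|U'|\big|\le\gamma^{-1}|U-U'|^\gamma\big(|U|^{-\gamma}+|U'|^{-\gamma}\big).
\]
With~\eqref{eq:recenter}, these bounds give~$|\tilde R_\beta(x)-R_\Delta(x)|\le C\e^{C|x|-c\beta}$.

For~$\rho\in\Delta_r$, both~$\rho\cdot x-\tilde R_\beta(x)$ and~$\rho\cdot x-R_\Delta(x)$ are at most~$C-r|x|$, and both are at least~$-C$ at~$x=0$. So both are maximized in~$|x|\le C/r$. Take~$r=C_1/\beta$ with~$C_1$ large. Then~$|\delta_\beta-\sigma_\Delta|\le C\e^{-c\beta/2}$ on~$\Delta_r$. Lemmas~\ref{lem:edges} and~\ref{lem:stability} now give~$|f_\beta^*-f_t^*|\le C/\beta$ on~$\Delta$.
\end{proof}

\subsection{Facets and rough regions}
\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
By Proposition~\ref{prop:limit},~$f_t^*$ is a saddle function on~$N(P)$. For~$\xi=(u,v)\in\RR^2$, put~$\Phi(\rho)=\rho\cdot\xi-f_t^*(\rho)$. Going counterclockwise from~$(0,0)$, the slopes of~$\Phi$ along the four sides are
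\begin{equation}\label{eq:slopes}
u,\qquad v-\tfrac1k,\qquad \tfrac1\ell-u,\qquad -v.
\end{equation}
So a set~$\{\Phi>c\}\cap\partial N(P)$ has at most two components. If it has two, then~$\xi\in D_\Az^\circ$, and they contain~$(\ell,0)$ and~$(0,k)$. The same holds for~$\{\Phi<c\}$ and the corners~$(0,0)$ and~$(\ell,k)$.

Let~$\Delta$ be a face that is not flat, let~$\rho_0\in\Delta^\bullet$, and take~$\xi=\nabla f_t^*(\rho_0)$. On~$\Delta$, the function~$\Phi$ is nonconstant and~$P_\Delta$-harmonic, with a critical point at~$\rho_0$. By Lemma~\ref{lem:sectors} and the previous paragraph, this critical point is nondegenerate,~$\xi\in D_\Az^\circ$, and the four sectors lead to the four corners.

So there is a path from~$(0,0)$ to~$(\ell,k)$ on which~$\Phi\le\Phi(\rho_0)$. There is also a path from~$(\ell,0)$ to~$(0,k)$ on which~$\Phi\ge\Phi(\rho_0)$, and every path in~\eqref{eq:L} crosses it. Hence
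\[
\bar h_t\big(\nabla f_t^*(\rho_0)\big)=\rho_0\cdot\nabla f_t^*(\rho_0)-f_t^*(\rho_0).
\]
The map~$\nabla f_t^*$ is a local diffeomorphism at~$\rho_0$, and differentiating gives~$\nabla\bar h_t(\nabla f_t^*(\rho_0))=\rho_0$. This proves the first assertion and the disjointness of the sets~$\Omega_\Delta$.

Next let~$\xi\in D_\Az$ lie in no~$\Omega_\Delta$, and suppose that~$c=\bar h_t(\xi)$ is not a value of~$\Phi$ on~$\mathcal N$. We examine the level set~$\{\Phi=c\}$, which then contains no lattice point. In a flat face it is a segment or is empty. Inside any other face it is a smooth curve, as~$\Phi$ has no critical point there.

Consider a point of the level set on a side of such a face. This point lies in the jump of a single angle. By Schwarz reflection,~$\Phi\circ\varrho=\lambda\arg\zeta+\lambda'$ in a suitable local coordinate~$\zeta$ at that angle, with~$\lambda\ne0$. So exactly one arc of the level set enters the face at this point.

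Thus the level set is a finite disjoint union of simple loops and cross-cuts of~$N(P)$, and~$\Phi-c$ changes sign across each. Consequently, the components of~$\{\Phi<c\}$ have disjoint closures, and these cover~$\{\Phi\le c\}$. By~\eqref{eq:L} and compactness,~$(0,0)$ and~$(\ell,k)$ lie in one component of~$\{\Phi\le c\}$. They therefore lie in one component of~$\{\Phi<c\}$, which gives~$\bar h_t(\xi)<c$. This contradiction proves the second assertion.

Finally,~$\bar h_t$ is continuous. If all faces are flat, it agrees at each point with one of finitely many affine functions, so it is piecewise linear. If~$\Delta$ is not flat, then~$\nabla\bar h_t$ is injective on the open set~$\Omega_\Delta$.
\end{proof}

\section{Estimates that are uniform in the weights}\label{sec:uniform}
We now prove Theorem~\ref{thm:uniform}. Constants in this section depend only on~$k$ and~$\ell$. The weights are generic until the last step, and~$\rho\in N(P)^\bullet$ unless stated otherwise.

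\subsection{The displacement of a Gibbs measure}
\begin{lemma}\label{lem:speed}
We have~$|\mathfrak h_\rho(0,0,n)-\mathfrak h_\rho(0,0,0)+nf^*(\rho)|\le g$.
\end{lemma}
\begin{proof}
Denote the quantity inside the absolute value by~$Z(\rho)$.

\emph{Step 1: $Z\to0$ at~$\partial N(P)$.} By~\eqref{eq:edges},~$\ea+\ec$ and~$1-\eb-\ed$ are horizontal height increments, while~$\eb+\ec$ and~$1-\ea-\ed$ are vertical ones. All increments lie in~$\{0,1\}$, so at every level
\[
\EE\,\ec\le\min(\rho_1,\rho_2),\qquad \EE\,\eb\le\ell-\rho_1,\qquad \EE\,\ea\le k-\rho_2.
\]
The first bound settles the sides~$\rho_1=0$ and~$\rho_2=0$. As~$\rho_1\to\ell$, the second gives~$\mathfrak h_\rho(0,n,n)-\mathfrak h_\rho(0,0,0)\to0$. Since~$\mathfrak h_\rho(0,n,n)-\mathfrak h_\rho(0,0,n)=n\rho_2/k$, the claim on this side follows from~\eqref{eq:bc}. The side~$\rho_2=k$ is symmetric.

\emph{Step 2: a formula for~$Z$.} Let~$\varpi=(\varpi_1,\dots,\varpi_g)$ be the harmonic measures of~$A_1,\dots,A_g$ in~$\mathcal R^+$. Comparing boundary values shows that~$\im\int^p\omega_j=\pm\frac12(B\varpi(p))_j$, with one sign for all~$j$. Comparing fluxes then shows that~$L=2\pi B^{-1}$ has entries~$\pi\int\nabla\varpi_i\cdot\nabla\varpi_j$. In particular, its off-diagonal entries are nonpositive and its row sums are nonnegative.

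By Poisson summation,~$\theta(t)$ is a constant multiple of~$\sum_{y\in\ZZ^g-t}\e^{-y\cdot Ly/2}$. Let~$\alpha(t)$ be the mean of~$y$ under these weights. Then~$\nabla\log\theta=L\alpha$, and
\[
\frac1\pi\sum_j\partial_j\log\theta(t)\,\im\int^p\omega_j=\pm\,\alpha(t)\cdot\varpi(p).
\]

The difference~$\mathfrak h_\rho(0,0,0)-\mathfrak h_\rho(0,0,n)$ is a sum of probabilities of~$n$ edges of type~$\ec$, one in each~$G^{(m)}$. Apply (F3) to them. By (F2), the theta terms telescope, and we get
\[
Z(\varrho(p))=\Psi(p)\pm\big(\alpha(t_{(0,0,n)})-\alpha(t_{(0,0,0)})\big)\cdot\varpi(p).
\]
Here~$\Psi$ is a linear combination of~$f^*\circ\varrho$ and the functions~$\im\int^p\omega_e$. It is therefore bounded and harmonic, and on each of~$A_1,\dots,A_g$ it is constant and has no flux. By Step~1 it vanishes on~$A_0$. Hence~$\Psi=0$. Since~$\sum\varpi_i\le1$, it remains to show that~$|\alpha_i(t)|\le g/2$.

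\emph{Step 3: the bound on~$\alpha$.} Let~$J\subset\{1,\dots,g\}$ be nonempty. Shifting the summation variable by~$\mathbf 1_J$ gives
\[
\EE\exp\Big(\mathbf 1_J\cdot Ly-\tfrac12\mathbf 1_J\cdot L\mathbf 1_J\Big)=1.
\]
By Jensen's inequality,~$\mathbf 1_J\cdot L\alpha\le\frac12\mathbf 1_J\cdot L\mathbf 1_J$. Put~$\alpha_0=0$, $c_{i0}=\sum_jL_{ij}$, and~$c_{ij}=-L_{ij}$ for distinct~$i,j\ge1$. The inequality becomes
\[
\sum_{i\in J}\ \sum_{j\in\{0,\dots,g\}\setminus J}c_{ij}\Big(\alpha_i-\alpha_j-\frac12\Big)\le0.
\]
The coefficients are nonnegative, and their sum~$\mathbf 1_J\cdot L\mathbf 1_J$ is positive. Taking~$J=\{i:\alpha_i\ge s\}$ with~$s>0$, we see that consecutive nonnegative values among~$\alpha_0,\dots,\alpha_g$ differ by at most~$\frac12$. So~$\max\alpha_i\le g/2$. The lower bound follows from~$\alpha(-t)=-\alpha(t)$.
\end{proof}

\subsection{An invariant of two independent height functions}
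Triangulate~$[0,m]^2$ by joining the center of each plaquette to its corners, and call the new edges \emph{spokes}. We write~$T_m^\uparrow$ for this triangulation when the centers are upper centers, and~$T_m^\downarrow$ when they are lower centers. For a function~$F$ on its vertices, let
\[
M(F)=\max_\gamma\min_{X\in\gamma}F(X),
\]
where~$\gamma$ runs over the edge paths from~$(0,0)$ to~$(m,m)$. Clearly~$|M(F)-M(F')|\le\|F-F'\|_\infty$.

\begin{lemma}\label{lem:pass}
Let~$H$ be the height function of the Aztec diamond of size~$n$. Let~$H'$ be an independent sample of~$\PP^\rho_n$ with~$H'_n(0,0)=0$. Then, on~$T_n^\uparrow$,
\[
\EE\,M(H-H')=\mathfrak h_\rho(0,0,n)-\mathfrak h_\rho(0,0,0).
\]
\end{lemma}
\begin{proof}
For~$0\le m\le n$, take independent samples~$H$ from the diamond of size~$m$ and~$H'$ from~$\PP^\rho_m$. Put~$F=H-H'$ and
\[
E_m=\EE\big[M(F|_{T_m^\uparrow})+H'_m(0,0)\big].
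\]
This does not depend on the additive constant in~$H'$, and~$E_0=0$. It suffices to show that
\begin{equation}\label{eq:recursion}
E_m=E_{m-1}+\mathfrak h_\rho(0,0,m)-\mathfrak h_\rho(0,0,m-1).
\end{equation}

\emph{Step 1: changing the centers.} Fix both height functions at level~$m$. A path can avoid the center of a plaquette without lowering its minimum, unless~$F$ is strictly larger at two opposite corners than at both other corners. Call such a plaquette \emph{critical}. Then~$M$ depends only on the corners and on the centers of the critical plaquettes.

In a critical plaquette, the mixed difference~$F(\mathrm{SW})+F(\mathrm{NE})-F(\mathrm{SE})-F(\mathrm{NW})$ has absolute value at least~$2$. By the table in Section~\ref{sec:height}, one height function has pattern~$(0,0,1)$ and the other has pattern~$(1,1,1)$. Suppose that~$H$ has the first pattern; the other case is symmetric.

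At the upper center only~$H$ has a choice, and at the lower center only~$H'$ has a choice. In both cases~$F$ at the center equals~$F(\mathrm{SW})$ with probability~$\nu_\ea\nu_\eb/W$, and equals~$F(\mathrm{SW})-1$ otherwise. The choices in different plaquettes are independent. So~$M(F|_{T_m^\uparrow})$ and~$M(F|_{T_m^\downarrow})$ have the same conditional law. We may therefore compute~$E_m$ on~$T_m^\downarrow$, with independent samples from the diamond of size~$m-1$ and from~$\PP^\rho_{m-1}$.

\emph{Step 2: removing the boundary.} We claim that~$M(F|_{T_m^\downarrow})=M(F|_{T_{m-1}^\uparrow})$ for every pair of samples. This uses two observations.

(i) Around a vertex of~$G^{(m-1)}$, the function~$F$ changes across at most two of the four edges. So if~$F\ge s$ on two opposite faces at this vertex, then~$F\ge s$ on one of the other two.

(ii) Along each side of the square, the boundary sites of levels~$m$ and~$m-1$ form a zigzag of spokes. The edges crossed by this zigzag carry no dimer of~$H$. By~\eqref{eq:edges},~$F$ is nonincreasing along the zigzag in the direction away from~$(0,0)$ or~$(m,m)$.

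By (i) and (ii), a path in~$T_m^\downarrow$ can be made to use only spokes, without lowering its minimum. Each boundary site of level~$m$ on it, other than the endpoints, is then entered and left through sites that are equal or adjacent in~$T_{m-1}^\uparrow$. Deleting all boundary sites of level~$m$ leaves a path in~$T_{m-1}^\uparrow$ between its two corners.

Conversely, by (i), each plaquette side used by a path in~$T_{m-1}^\uparrow$ can be replaced by two spokes of~$T_m^\downarrow$. By (ii), the corners~$(0,0)$ and~$(m,m)$ of level~$m$ can then be appended. Neither operation lowers the minimum. This proves the claim, and~\eqref{eq:recursion} follows.
\end{proof}

\subsection{Recovering the height function}
We first record a concentration bound, in the spirit of~\cite{CEP96}.

\begin{lemma}\label{lem:conc}
Let~$H$ be either of the two height functions in Lemma~\ref{lem:pass}, restricted to~$T_n^\uparrow$. Then, with absolute constants,
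\[
\PP\big[\max|H-\EE H|>C\sqrt n+s\big]\le2\e^{-cs^2/n}.
\]
\end{lemma}
\begin{proof}
Superimpose the cover with an independent copy, whose height function is~$\hat H$. The result consists of double edges and finite loops. Given the loops, the jumps of~$H-\hat H$ across them are independent fair signs. At most~$C|X-Y|$ loops separate two faces~$X$ and~$Y$. By Hoeffding's lemma and Jensen's inequality, the centered variable~$H(X)-H(Y)-\EE[H(X)-H(Y)]$ is subgaussian with variance proxy~$C|X-Y|$. The claim follows from Dudley's inequality~\cite[Theorem 8.1.6]{Ver18} for the metric~$\sqrt{|X-Y|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:conc}, it suffices to prove that
\begin{equation}\label{eq:mean}
|\EE H(X)-n\,\mathcal Lf^*(\xi_X)|\le C\sqrt n .
\end{equation}
On the vertices of~$T_n^\uparrow$ define
\[
\psi_\rho(X)=\EE H(X)-n\big(\rho\cdot\xi_X-f^*(\rho)\big).
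\]
Periodicity gives~$|\EE H'(X)-n\rho\cdot\xi_X|\le C$. For~$\eps=C\sqrt n$ with~$C$ large, we claim the following.
\begin{enumerate}
\item[(I)] $|M(\psi_\rho)|\le\eps$.
\item[(II)] Let~$U$ be a set of interior vertices, and let~$\partial U$ be the set of its outside neighbors. Then
\[
\min_{\partial U}\psi_\rho-\eps\le\psi_\rho\le\max_{\partial U}\psi_\rho+\eps\quad\text{on }U.
\]
\end{enumerate}
Claim (I) follows from Lemmas~\ref{lem:speed}, \ref{lem:pass} and~\ref{lem:conc}. For (II), condition~$H$ and~$H'$ on their values outside~$U$. Monotonicity of height functions in the boundary values gives, for~$X\in U$,
\[
\EE[H(X)-H'(X)]\le\EE\max_{\partial U}(H-H'),
\]
and likewise for the minimum. Now apply Lemma~\ref{lem:conc}. By continuity, (I) and (II) hold for all~$\rho\in N(P)$. Note also that~$\psi_\rho$ is nonincreasing along the sides of the square, in the direction away from~$(0,0)$ or~$(n,n)$.

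\emph{The upper bound.} Suppose that~$\EE H(X)>n\mathcal Lf^*(\xi_X)+2\eps$. By~\eqref{eq:L}, there is a path~$\gamma$ from~$(0,0)$ to~$(\ell,k)$ with~$\psi_\rho(X)>2\eps$ for all~$\rho\in\gamma$. Let~$U_\rho$ be the component of~$\{\psi_\rho>\eps\}$ containing~$X$. By (II) it meets the boundary, so it contains~$(0,0)$ or~$(n,n)$. By (I) it does not contain both.

Each of these two alternatives is an open condition on~$\rho$, so one of them holds along all of~$\gamma$. However,~$\psi_\rho(0,0)=0$ for~$\rho=(0,0)$, and~$\psi_\rho(n,n)=0$ for~$\rho=(\ell,k)$. This is a contradiction.

\emph{The lower bound.} Suppose that~$\EE H(X)<n\mathcal Lf^*(\xi_X)-2\eps$. By the signs in~\eqref{eq:slopes}, the infimum in~\eqref{eq:L} is unchanged if we allow all paths from the bottom side to the top side. Planar duality then gives a path from the left side to the right side on which~$\psi_\rho(X)<-2\eps$. By the same signs, it extends along these sides to a path from~$(0,k)$ to~$(\ell,0)$ with the same property.

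For~$\rho$ on this path, (II) shows that the component of~$\{\psi_\rho<-\eps\}$ containing~$X$ contains~$(n,0)$ or~$(0,n)$. It does not contain both, since (I) provides a path from~$(0,0)$ to~$(n,n)$ in~$\{\psi_\rho\ge-\eps\}$. As before, one alternative holds along the whole path. This is impossible, because~$\psi_\rho(0,n)=0$ for~$\rho=(\ell,0)$ and~$\psi_\rho(n,0)=0$ for~$\rho=(0,k)$.

\emph{Arbitrary weights.} We have proved~\eqref{eq:mean} and (I) for generic weights. For fixed~$n$, the law of~$H$ is continuous in the weights. Since the Ronkin function is monotone in the weights, changing their logarithms by at most~$s$ changes it, and hence~$\sigma$, by at most~$k\ell s$. By Lemma~\ref{lem:stability},~$f^*$ is therefore continuous in the weights in the uniform norm. So~\eqref{eq:mean} and (I) hold for all positive weights.
\end{proof}

\section{The joint limit and the sharpness of the rate}\label{sec:final}

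\subsection{The upper bound in Theorem~\ref{thm:main}}
Theorem~\ref{thm:uniform}, applied to the weights~$\nu^\beta$, shows that~$\bar h_\beta=\mathcal Lf_\beta^*$. The transform~$\mathcal L$ does not increase uniform distances. Proposition~\ref{prop:limit} therefore gives~$\|\bar h_\beta-\bar h_t\|_\infty\le C/\beta$.

The constants in Theorem~\ref{thm:uniform} do not depend on~$\beta$, so the probability estimate follows for all finite~$\beta$. Letting~$\beta\to\infty$ with~$n$ fixed gives the case~$\beta=\infty$.

\subsection{An example with error of order~$1/\beta$}
By (I) and~\eqref{eq:mean}, the number~$-f_\beta^*(\rho)$ is the limit, as~$n\to\infty$, of the quantity~$M$ evaluated on~$X\mapsto\bar h_\beta(\xi_X)-\rho\cdot\xi_X$. Hence~$\|f_\beta^*-f_{\beta'}^*\|_\infty\le\|\bar h_\beta-\bar h_{\beta'}\|_\infty$. Letting~$\beta'\to\infty$, we see that it suffices to find weights with
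\begin{equation}\label{eq:sharp}
\liminf_{\beta\to\infty}\beta\|f_\beta^*-f_t^*\|_\infty>0.
\end{equation}

Let~$k=\ell=2$ and color the plaquettes as a checkerboard. In the even plaquettes set~$\nu=1$. In the odd ones set~$\log\nu=-1$ on types~$\ea,\eb$, and~$\log\nu=-2$ on types~$\ec,\ed$. Each vertex lies on exactly one even plaquette. So~$G_1$ has exactly four covers of energy~$0$, all with slope~$(1,1)$. Each corner slope has a single cover, of energy~$-4$ at~$(0,0)$ and~$(2,2)$, and of energy~$-2$ at~$(2,0)$ and~$(0,2)$. The other four slopes have~$\mathcal E^*=-3$.

The faces are thus the four triangles cut out by the diagonals. The conductance~$|e|/|e^*|$ is~$2$ on the halves of the main diagonal and~$4$ on the other two edges, so~$f_t^*(1,1)=1/6$. The jump~$\kappa_{e^*}$ of the normal derivative of~$f_t^*$ is~$-1/(3\sqrt2)$ on the former edges and~$2/(3\sqrt2)$ on the latter.

On each face, the Ronkin functions~$\tilde R_\beta$ decrease to~$R_\Delta$, so~$\delta_\beta$ increases to~$\sigma_\Delta$. By Dini's theorem,~$\delta_\beta$ converges uniformly on~$N(P)$ to a function~$\delta$. By convexity on each face,~$\nabla\delta_\beta\to\nabla\delta$ in~$L^1$. On a half-diagonal, the face polynomial reduces to a binomial with coefficients~$\pm4$ and~$\pm1$. So~$\delta$ is affine there, going from~$-\log4$ at the center to~$0$ at the corner.

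Fix a smooth~$\phi$ with compact support in~$N(P)^\circ$ that equals~$1$ near~$(1,1)$. The gradients~$\nabla f_\beta^*$ are bounded and converge weakly to~$\nabla f_t^*$. Using~\eqref{eq:parts} with~$s=f_t^*$, we obtain
\[
I_\phi(\delta_\beta,f_\beta^*)\longrightarrow I_\phi(f_t^*,\delta)=\sum_{e^*}\kappa_{e^*}\int_{e^*}\partial_\tau\delta\,\partial_\tau\phi=-\frac{\log4}{\sqrt2}\sum_{e^*}\kappa_{e^*}=-\frac{\log 4}3 .
\]
By~\eqref{eq:key},~$\beta Q_t(f_\beta^*-f_t^*,\phi)\to\frac13\log4$. By~\eqref{eq:Qt},~$|Q_t(\psi,\phi)|\le C\|\psi\|_\infty$ for every Lipschitz~$\psi$. This proves~\eqref{eq:sharp} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
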